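\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\Ds}{\mathbb D^{*}}
\newcommand{\Sone}{\mathbb S}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The affine foliation of the BMO Teichm\"uller space]
{The affine foliation of the BMO Teichm\"uller space\\ by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Matsuzaki proved that the Bers embedding maps each coset of the VMO
Teichm\"uller space in the BMO Teichm\"uller space onto a full affine slice of its
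image. We give a short proof. The corresponding identity for the group of
real-analytic circle diffeomorphisms follows from the Schwarzian differential equation
and the reflection principle, and the theorem is obtained by taking the closures of its
two sides. The complex structure of the quotient space and the foliation of the
chord-arc curve subspace follow at once.
\end{abstract}

\maketitle

\section{Introduction}

The universal Teichm\"uller space $T$ is both a group of circle homeomorphisms and,
through the Bers embedding $\beta$, a domain in a Banach space of quadratic
differentials. Conformal welding, which links the two descriptions, is far from linear.
Nevertheless, $\beta$ maps the cosets of certain subgroups onto parallel affine slices
of its image. For the little subspace $T_0$, Gardiner and Sullivan \cite{GS} showed that
each coset goes into a slice, and Kahn showed that it fills the slice (see
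\cite[Section 16.8]{GL}, and \cite{EMS} for another proof). The second assertion is the
delicate one. A slice is not known in advance to be connected, so a local argument does
not prevent it from containing several cosets. Matsuzaki \cite{Ma} deduced from Kahn's
theorem the same property for several other subgroups.

In the BMO theory, developed by Astala and Zinsmeister \cite{AZ} and by Shen and Wei
\cite{SW}, the roles of $T$ and $T_0$ are played by the BMO and VMO Teichm\"uller spaces
$T_b$ and $T_v$. They are modeled on Banach spaces $\cB(\Ds)$ and $\cB_0(\Ds)$ defined
by Carleson measures and vanishing Carleson measures. After the work of Wei and
Zinsmeister \cite{WZ} on chord-arc curves, Wei and Matsuzaki \cite[Theorem 5.1]{WM}
proved that
\begin{equation}\label{main}
\beta(T_v\ast\tau)=\beta(T_b)\cap\{\cB_0(\Ds)+\beta(\tau)\}\qquad(\tau\in T_b);
\end{equation}
see also \cite{MW}. This is the theorem that makes $T_v\backslash T_b$ a complex
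manifold. Their proof of the inclusion $\subset$ uses the Douady--Earle extension and
the pull-back of vanishing Carleson measures. Their proof of $\supset$ starts from
Kahn's theorem, factors the resulting quasiconformal map as in \cite{Ma}, estimates one
factor by a quasiconformal reflection, and transports the Carleson condition through the
factorization.

We obtain both inclusions at once, without these tools. In Section 3, we replace $T_v$
by its dense subgroup $T_a$ of real-analytic diffeomorphisms. The image of
$T_a\ast\tau$ is exactly an affine slice, in the direction of the linear space $E_\tau$
of quadratic differentials that continue holomorphically across the quasicircle of
$\tau$ (Proposition \ref{analytic}). The global difficulty is settled here, and it
requires no estimate. In Section 4, we show that the closure of $E_\tau$ is
$\cB_0(\Ds)$ for every $\tau$. The shape of the quasicircle plays no role, because the
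approximation can be made in the conformally invariant $L^1$ norm. Taking closures then
gives \eqref{main} (Theorem \ref{foliated}), and with it the quotient Bers embedding
(Corollary \ref{quotient}). In Section 5, we deduce the analogous result for chord-arc
curves (Theorem \ref{chordarc}).

Besides classical function theory, the proof of \eqref{main} uses three background facts,
stated in Section 2: the theorems of Jones and Sarason on BMO functions, and the fact
that $\beta$ is a global chart of $T_b$. Two of its ideas come from earlier work.
Approximation by maps that are conformal near the quasicircle is already used in
\cite{WM}, for the inclusion $\subset$ and for chord-arc curves. The $L^1$ approximation
in Lemma \ref{dense} is the classical argument of Farrell \cite{Fa} and Markushevich
(see \cite[Section 4.1]{CF}). What we add is the observation that the Schwarzian
derivatives of such maps fill a dense part of the \emph{entire} slice, which makes a
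separate proof of $\supset$ unnecessary.

\section{Preliminaries}

This section fixes the notation and states the results to be quoted. For the classical
theory we refer to \cite{Le,Po}. By a conformal map we mean an injective meromorphic
function.

Let $\D$ be the unit disk, $\Sone$ its boundary, and $\Ds=\Chat\setminus\overline{\D}$.
We regard $T$ as the group of sense-preserving quasisymmetric homeomorphisms of $\Sone$
that fix $1$, $i$ and $-1$. Composition is denoted by $\ast$, and the right translation
is $R_\tau(\sigma)=\sigma\ast\tau^{-1}$. Every $\tau\in T$ is a conformal welding:
$\tau=g^{-1}\circ f$ on $\Sone$, where $g:\D\to\Omega$ and $f:\Ds\to\Omega^*$ are
conformal maps onto the two sides of a quasicircle $\Gamma$, extended homeomorphically
to the closures. The pair $(g,f)$ is unique up to post-composition with a common
M\"obius transformation. The Bers embedding is the injection $\beta(\tau)=\cS(f)$, where
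$\cS$ is the Schwarzian derivative. We recall that quasicircles are removable: a
continuous injection of a neighborhood of $\Gamma$ that is conformal off $\Gamma$ is
conformal.

A holomorphic quadratic differential on $\Ds$ is a holomorphic function
$\varphi(z)=\sum_{j\geqslant4}a_jz^{-j}$. We put
\[
\|\varphi\|_B=\sup_{z\in\Ds}(|z|^2-1)^2|\varphi(z)|,\qquad
\|\varphi\|_1=\int_{\Ds}|\varphi|\,dxdy,
\]
and write $B(\Ds)$ and $A^1(\Ds)$ for the spaces where these norms are finite. Both
norms are M\"obius invariant, so the mean value inequality gives
$\|\varphi\|_B\leqslant\|\varphi\|_1/\pi$. For $\zeta\in\Sone$ and $0<t<2$, let
$\Delta(\zeta,t)=\{z\in\Ds\mid |z-\zeta|<t\}$ and
\[
N_t(\varphi)=\sup_{\zeta\in\Sone}
\Big(\frac1t\int_{\Delta(\zeta,t)}|\varphi(z)|^2(|z|^2-1)^3\,dxdy\Big)^{1/2}.
\]
The Banach space $\cB(\Ds)$ consists of all $\varphi\in B(\Ds)$ with
$\|\varphi\|_{\cB}=\sup_tN_t(\varphi)<\infty$. Its closed subspace $\cB_0(\Ds)$ is
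defined by the condition $N_t(\varphi)\to0$ as $t\to0$.

For a circle homeomorphism $h$, we write $h'$ for the derivative with respect to arc
length. The BMO Teichm\"uller space $T_b$ is the subgroup of all $h\in T$ that are
strongly quasisymmetric, that is, absolutely continuous with $h'$ an $A_\infty$ weight.
It carries the distance $\|\log h_1'-\log h_2'\|_{\rm BMO}$. The VMO Teichm\"uller space
is
\[
T_v=\{h\in T_b\mid \log h'\in{\rm VMO}(\Sone)\}.
\]
It is closed in $T_b$ because ${\rm VMO}(\Sone)$ is closed in ${\rm BMO}(\Sone)$. We use
the following facts.

\begin{itemize}
\item[(A)] (Shen and Wei \cite[Theorems 5.1 and 7.1]{SW}, building on \cite{AZ}.)
The map $\beta$ is a homeomorphism of $T_b$ onto an open subset of $\cB(\Ds)$.
\item[(B)] (Jones \cite{Jo}.) For $\tau\in T_b$, the operator $u\mapsto u\circ\tau$ is a
bounded automorphism of ${\rm BMO}(\Sone)$. By the chain rule, $R_\tau$ is therefore a
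homeomorphism of $T_b$.
\item[(C)] (Sarason \cite{Sa}; see \cite[Section VI.5]{Ga}.) The Poisson integrals $u_r$
of a function $u\in{\rm VMO}(\Sone)$ converge to $u$ in the BMO norm as $r\to1$.
\end{itemize}

Fact (A) is the theorem that defines the complex structure of $T_b$, and it is also
among the preliminaries of \cite{WM}. It involves neither $T_v$ nor $\cB_0(\Ds)$. We
assume no relation between these two spaces, not even the case $\tau={\rm id}$ of
\eqref{main}.

\section{Cosets of the real-analytic diffeomorphisms}

Let $T_a$ be the subgroup of $T$ formed by the real-analytic diffeomorphisms. Clearly
$T_a\subset T_v$. In this section, we describe the cosets of $T_a$ in the Bers embedding
and check that $T_a$ is dense in $T_v$.

Fix $\tau=g^{-1}\circ f\in T$, with the welding chosen so that $g(0)=\infty$. The bounded
Jordan domains
\[
U_r=\Chat\setminus g(\{|z|\leqslant r\})\qquad(0<r<1)
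\]
decrease to $\overline{\Omega^*}$ as $r\to1$, and every neighborhood of
$\overline{\Omega^*}$ contains one of them. Let $\cO$ be the linear space of functions
on $\Omega^*$ that extend holomorphically to some $U_r$. We set
\[
f^*q=(q\circ f)(f')^2,\qquad E_\tau=\{f^*q\mid q\in\cO\}.
\]

\begin{proposition}\label{analytic}
For $\sigma=g_1^{-1}\circ f_1\in T$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\sigma\in T_a\ast\tau$;
\item[(b)] the map $F=f_1\circ f^{-1}$ of $\overline{\Omega^*}$ extends conformally to
some $U_r$;
\item[(c)] $\beta(\sigma)-\beta(\tau)\in E_\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $F$ is a homeomorphism of $\overline{\Omega^*}$ onto $\Chat\setminus g_1(\D)$,
conformal on $\Omega^*$. Put $k=\sigma\ast\tau^{-1}$ and $A_r=\{r<|z|<1\}$. The
definition of welding and the chain rule for $\cS$ give
\begin{equation}\label{two}
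k=g_1^{-1}\circ F\circ g\quad\text{on }\Sone,\qquad
\beta(\sigma)-\beta(\tau)=f^*\cS(F).
\end{equation}

(a)$\Rightarrow$(b). The diffeomorphism $k$ extends conformally to a neighborhood of
$\Sone$, and the extension maps $A_r$ into $\D$ for $r$ close to $1$. Define
$F=g_1\circ k\circ g^{-1}$ on $g(A_r)=U_r\setminus\overline{\Omega^*}$. By \eqref{two},
this extends $F$ to a continuous injection of $U_r$. It is conformal off $\Gamma$, and
hence conformal.

(b)$\Rightarrow$(a). Being injective, the extension of $F$ maps $g(A_r)$ into $g_1(\D)$.
Thus $g_1^{-1}\circ F\circ g$ is a conformal map of $A_r$ into $\D$ with boundary values
$k$ on $\Sone$. By reflection, it extends conformally across $\Sone$, so $k\in T_a$.

(b)$\Rightarrow$(c). The Schwarzian derivative of the extension is holomorphic on $U_r$.
Hence $\cS(F)\in\cO$, and \eqref{two} applies.

(c)$\Rightarrow$(b). By \eqref{two}, $\cS(F)$ extends to a holomorphic function $q$ on
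some $U_s$. As $U_s$ is simply connected, the equation $\cS(G)=q$ has a locally
injective meromorphic solution $G$ on $U_s$, namely the ratio of two independent
solutions of $y''+qy/2=0$. After composing $G$ with a M\"obius transformation, we have
$G=F$ on $\Omega^*$, and by continuity on $\overline{\Omega^*}$. In particular, $G$ is
injective on $\overline{\Omega^*}$.

Suppose that $G$ is injective on no $U_r$ with $r\geqslant s$. Then there are points
$z_n\neq w_n$ with $G(z_n)=G(w_n)$ that converge to points
$z,w\in\overline{\Omega^*}$. From $G(z)=G(w)$ we get $z=w$, which contradicts the
injectivity of $G$ near $z$.
\end{proof}

\begin{lemma}\label{closure}
The closure of $T_a$ in $T_b$ is $T_v$.
\end{lemma}

\begin{proof}
Since $T_v$ is closed and contains $T_a$, we only have to approximate a given
$h\in T_v$. Let $u_r$ be the Poisson integrals of $u=\log h'$, and define a
real-analytic diffeomorphism of $\Sone$ by
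\[
k_r(e^{i\theta})=\exp\Big(ic_r\int_0^\theta e^{u_r(e^{is})}\,ds\Big),\qquad
c_r=2\pi\Big/\int_0^{2\pi}e^{u_r(e^{is})}\,ds.
\]
By (C), $\|\log k_r'-\log h'\|_{\rm BMO}=\|u_r-u\|_{\rm BMO}\to0$.

It remains to normalize $k_r$. We recall Scheff\'e's lemma: if $v_n\to v$ almost
everywhere and $\int|v_n|\leqslant\int|v|<\infty$, then $v_n\to v$ in $L^1$. Jensen's
inequality gives $\int e^{u_r}\leqslant\int e^u$, so $e^{u_r}\to h'$ in $L^1$ and
$k_r\to h$ uniformly. The M\"obius transformations $\gamma_r$ for which
$\gamma_r\circ k_r$ fixes $1,i,-1$ therefore tend to the identity. Thus
$\log\gamma_r'\to0$ uniformly on $\Sone$, and $\gamma_r\circ k_r\in T_a$ converges to
$h$ in $T_b$.
\end{proof}

\section{The affine foliation and the quotient Bers embedding}

In this section, we pass from $T_a$ to $T_v$. The space $E_\tau$ depends on $\tau$, but
the next lemma shows that its closure does not.

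\begin{lemma}\label{dense}
For every $\tau\in T$, the space $E_\tau$ is a dense subspace of $\cB_0(\Ds)$.
\end{lemma}

\begin{proof}
It suffices to show that $E_\tau$ is a dense subspace of $A^1(\Ds)$, and that $A^1(\Ds)$
is continuously and densely included in $\cB_0(\Ds)$.

The map $f^*$ is an isometry from the space $A^1(\Omega^*)$ of integrable holomorphic
functions on $\Omega^*$ onto $A^1(\Ds)$. As $\Omega^*$ is bounded,
$\cO\subset A^1(\Omega^*)$. Let $w_r:U_r\to\Omega^*$ be the conformal bijection that
fixes a chosen point of $\Omega^*$ and has positive derivative there. The domains $U_r$
decrease to $\overline{\Omega^*}$, whose interior is $\Omega^*$. By the Carath\'eodory
kernel theorem, $w_r\to{\rm id}$ locally uniformly on $\Omega^*$ as $r\to1$. For
$q\in A^1(\Omega^*)$, the functions $q_r=(q\circ w_r)(w_r')^2\in\cO$ thus converge to
$q$ pointwise on $\Omega^*$, and
\[
\int_{\Omega^*}|q_r|\,dxdy\leqslant\int_{U_r}|q_r|\,dxdy=\int_{\Omega^*}|q|\,dxdy.
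\]
By Scheff\'e's lemma, $q_r\to q$ in $A^1(\Omega^*)$. Hence $E_\tau$ is dense in
$A^1(\Ds)$.

Next, let $\varphi\in A^1(\Ds)$. Since $|z|^2-1\leqslant4t$ on $\Delta(\zeta,t)$, we have
\[
N_t(\varphi)^2\leqslant
4\|\varphi\|_B\sup_{\zeta\in\Sone}\int_{\Delta(\zeta,t)}|\varphi|\,dxdy
\leqslant\frac4\pi\|\varphi\|_1^2.
\]
The middle term tends to $0$ with $t$ because $\varphi$ is integrable. So $A^1(\Ds)$ is
continuously included in $\cB_0(\Ds)$.

Finally, let $\varphi=\sum a_jz^{-j}\in\cB_0(\Ds)$. We approximate it in the usual way
by its Fej\'er means
\[
\varphi_n(z)=\sum_{j=4}^n\Big(1-\frac jn\Big)a_jz^{-j}\in A^1(\Ds).
\]
These are averages of the rotations $\varphi(e^{i\theta}z)$, and $N_t$ is a
rotation-invariant seminorm, so $N_t(\varphi_n)\leqslant N_t(\varphi)$. Separating the
radii $t\leqslant\delta$ from the radii $t>\delta$, we obtain
\[
\|\varphi_n-\varphi\|_{\cB}\leqslant2\sup_{t\leqslant\delta}N_t(\varphi)
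+\Big(\frac1\delta\int_{1<|z|<3}|\varphi_n-\varphi|^2(|z|^2-1)^3\,dxdy\Big)^{1/2}.
\]
The function $\varphi$ lies in the weighted $L^2$ space that appears here, and the
powers $z^{-j}$ are orthogonal in it. Hence the integral tends to $0$ as $n\to\infty$.
Letting then $\delta\to0$, we conclude that $\|\varphi_n-\varphi\|_{\cB}\to0$.
\end{proof}

We can now prove the theorem of Wei and Matsuzaki.

\begin{theorem}\label{foliated}
For every $\tau\in T_b$,
\[
\beta\circ R_\tau^{-1}(T_v)=\beta(T_b)\cap\{\cB_0(\Ds)+\beta(\tau)\}.
\]
\end{theorem}

\begin{proof}
Since $R_\tau^{-1}(T_a)=T_a\ast\tau$ lies in $T_b$, Proposition \ref{analytic} gives
\[
\beta\circ R_\tau^{-1}(T_a)=\beta(T_b)\cap\{E_\tau+\beta(\tau)\}.
\]
We take the closures of both sides relative to $\beta(T_b)$. By (A) and (B),
$\beta\circ R_\tau^{-1}$ is a homeomorphism of $T_b$ onto $\beta(T_b)$. By Lemma
\ref{closure}, the closure of the left side is therefore $\beta\circ R_\tau^{-1}(T_v)$.
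As $\beta(T_b)$ is open, the relative closure of $\beta(T_b)\cap X$ is
$\beta(T_b)\cap\overline X$ for every $X\subset\cB(\Ds)$. By Lemma \ref{dense}, the
closure of the right side is therefore $\beta(T_b)\cap\{\cB_0(\Ds)+\beta(\tau)\}$.
\end{proof}

In other words, $\sigma,\tau\in T_b$ satisfy $\sigma\ast\tau^{-1}\in T_v$ if and only if
$\beta(\sigma)-\beta(\tau)\in\cB_0(\Ds)$. This includes the known fact that $T_v$ is a
subgroup. Giving the coset space $T_v\backslash T_b$ the quotient topology, we recover
\cite[Corollary 5.2]{WM}.

\begin{corollary}\label{quotient}
The Bers embedding induces a homeomorphism $\widehat\beta$ of $T_v\backslash T_b$ onto an
open subset of the quotient Banach space $\cB_0(\Ds)\backslash\cB(\Ds)$. Hence
$T_v\backslash T_b$ is a complex Banach manifold with $\widehat\beta$ as a global chart.
\end{corollary}

\begin{proof}
The projection $P$ of $\cB(\Ds)$ onto the quotient Banach space is continuous and open.
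By (A), so is $P\circ\beta$ on $T_b$. By Theorem \ref{foliated}, the fibers of
$P\circ\beta$ are exactly the cosets $T_v\ast\tau$. The induced map $\widehat\beta$ is
thus well defined, injective, continuous and open.
\end{proof}

\begin{remark}
Proposition \ref{analytic} involves no norm, so we may also take closures in $T$ and
$B(\Ds)$. There the closure of $T_a$ is $T_0$, and that of $A^1(\Ds)$ is the space
$B_0(\Ds)$ of all $\varphi$ with $(|z|^2-1)^2\varphi(z)\to0$ as $|z|\to1$. The same
argument then yields the theorem of Gardiner--Sullivan and Kahn:
$\beta(T_0\ast\tau)=\beta(T)\cap\{B_0(\Ds)+\beta(\tau)\}$ for every $\tau\in T$.
\end{remark}

\section{The chord-arc curve subspace is a union of leaves}

A rectifiable Jordan curve in $\Chat$ is chord-arc if the length of the shorter arc
between any two of its points is at most a fixed multiple of their distance, both
measured in the spherical metric. Let $T_c$ be the set of all $\tau\in T$ whose
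quasicircle is chord-arc. By Zinsmeister \cite{Zi} (see also \cite{AZ}), $T_c$ is an open
subset of $T_b$. In this section, we combine this fact with Proposition \ref{analytic}
to recover \cite[Theorem 4.1 and Corollary 4.3]{WM}.

\begin{theorem}\label{chordarc}
If $\tau\in T_c$, then $R_\tau^{-1}(T_v)\subset T_c$ and
\[
\beta\circ R_\tau^{-1}(T_v)=\beta(T_c)\cap\{\cB_0(\Ds)+\beta(\tau)\}.
\]
\end{theorem}

\begin{proof}
Let $\sigma\in T_v\ast\tau$. Then $\tau$ belongs to $T_v\ast\sigma$, which is the closure
of $T_a\ast\sigma$ by Lemma \ref{closure} and (B). The open set $T_c$ therefore contains
some $\sigma_1\in T_a\ast\sigma$. By Proposition \ref{analytic}, the quasicircle of
$\sigma$ is carried onto that of $\sigma_1$ by a map that is conformal in a neighborhood
of it. Such a map is bi-Lipschitz on the curve, and so $\sigma\in T_c$. The identity now
follows from Theorem \ref{foliated}.
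\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} K. Astala and M. Zinsmeister, Teichm\"uller spaces and BMOA,
Math. Ann. 289 (1991), 613--625.

\bibitem{CF} J. J. Carmona and K. Fedorovskiy, \emph{Carath\'eodory Sets in the Plane},
Mem. Eur. Math. Soc. 14, EMS Press, 2024.

\bibitem{EMS} C. J. Earle, V. Markovic and D. Saric, Barycentric extension and the Bers
embedding for asymptotic Teichm\"uller space, Contemp. Math. 311 (2002), 87--105.

\bibitem{Fa} O. J. Farrell, On approximation to an analytic function by polynomials,
Bull. Amer. Math. Soc. 40 (1934), 908--914.

\bibitem{GL} F. P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller Theory},
Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

\bibitem{GS} F. P. Gardiner and D. Sullivan, Symmetric structures on a closed curve,
Amer. J. Math. 114 (1992), 683--736.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

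\bibitem{Jo} P. W. Jones, Homeomorphisms of the line which preserve BMO,
Ark. Mat. 21 (1983), 229--231.

\bibitem{Le} O. Lehto, \emph{Univalent Functions and Teichm\"uller Spaces},
Grad. Texts in Math. 109, Springer, 1987.

\bibitem{Ma} K. Matsuzaki, Injectivity of the quotient Bers embedding of Teichm\"uller
spaces, arXiv:1709.00336.

\bibitem{MW} K. Matsuzaki and H. Wei, Space of chord-arc curves and BMO/VMO
Teichm\"uller space, Ann. Fenn. Math. 48 (2023), 27--42.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Sa} D. Sarason, Functions of vanishing mean oscillation,
Trans. Amer. Math. Soc. 207 (1975), 391--405.

\bibitem{SW} Y. Shen and H. Wei, Universal Teichm\"uller space and BMO,
Adv. Math. 234 (2013), 129--148.

\bibitem{WM} H. Wei and K. Matsuzaki, BMO Teichm\"uller spaces and their quotients with
complex and metric structures, arXiv:1811.08785.

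\bibitem{WZ} H. Wei and M. Zinsmeister, Carleson measures and chord-arc curves,
arXiv:1707.07053.

\bibitem{Zi} M. Zinsmeister, \emph{Domaines de Lavrentiev}, Publ. Math. Orsay, 1985.

\end{thebibliography}

\end{document}
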